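\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title{On Hitchin's line bundle over a hyperk\"ahler twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 53C26, 53C28}
\tableofcontents

\section{Introduction}
This paper is about a line bundle on the twistor space $Z\to\CP^1$ of a hyperk\"ahler manifold $M$ on which a circle acts, fixing the K\"ahler form $\omega_1$ and rotating the other two. A.~Haydys \cite{Hay} found that if $\mu$ is the moment map, then $F=\omega_1+dd^c\mu$ has type $(1,1)$ for every complex structure of the family. N.~Hitchin used the action to build a holomorphic Lie algebroid on $Z$. His main theorem \cite[Theorem 4]{Hit} says that, given an integrality condition on one fibre, the algebroid determines a line bundle $L_Z$ which corresponds to a hyperholomorphic line bundle on $M$. He also showed that $L_Z$ has a meromorphic connection and that the bundle on $M$ is that of Haydys \cite[Propositions 5 and 9]{Hit}. We give a short proof of all these statements together.

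The proof rests on one identity. Away from the fibres over $0$ and $\infty$ we write down a $(1,0)$-form $A$ with simple poles and a $(2,0)$-form $\cF$, and a two-line calculation gives
$$iF+dA=\cF.$$
The $(0,2)$-part of this equation is Haydys's theorem, so a line bundle with curvature $iF$ becomes holomorphic on $Z$. The $(1,1)$-part says that adding $A$ to its connection gives a meromorphic connection. The residue of $A$ is then the section from which Hitchin's algebroid is made.

In \cite{Hit} there are three separate arguments. Haydys's theorem is proved using the holonomy algebra and the Laplacian of $\mu$. The bundle $L_Z$ is obtained by a \v Cech construction, in which the residue is patched together, a cocycle is shown to be closed and a characteristic class is adjusted. The two are then compared by computing the first variation of the complex structure and the $\bar\partial$-operator of $T_Z$. Korman \cite{Kor}, in a more general setting, proves Haydys's theorem by a calculation with Nijenhuis tensors and follows the \v Cech construction on $Z$. Iona\c s \cite{Ion} treats twisted symmetries, assembling the meromorphic connection from a symplectic potential and local counterterms. Beck, Biswas, Heller and R\"oser \cite[Theorem 3.14 and Section 3.6]{BBHR} describe the difference of the two connections through the Atiyah--Ward transform on the space of holomorphic sections of $Z$, and recover the meromorphic connection by adding this difference. That idea is the closest to ours.

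The two forms are not new. Up to normalization $\zeta A$ is the section whose $\bar\partial$-derivative is found, using Haydys's theorem, in \cite[Lemma 8]{Hit}, and a local expression for $\cF$ occurs in the proof of \cite[Proposition 3]{Hit}. The contact form used by Alexandrov, Persson and Pioline \cite{APP} on the quaternionic K\"ahler side has the same shape as our connection form. The simplification is to begin with $A$ and take its full exterior derivative, which can be done on the product $M\times\C^*$ with no reference to a complex structure. This one calculation does the work of all three arguments. Haydys's theorem becomes a consequence, and we need neither local potentials nor the space of sections.

Section 2 contains the proof. Section 3 checks the formulae on flat space, and Section 4 derives from them the contact structure of the hyperk\"ahler/quaternion K\"ahler correspondence.

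\section{The line bundle}
\subsection{The differential geometric identity}
Let $(M,g,I,J,K)$ be a connected hyperk\"ahler manifold of dimension $4k$, with K\"ahler forms $\omega_1=g(I\cdot,\cdot)$, $\omega_2$, $\omega_3$, and put $\omega_\pm=\omega_2\pm i\omega_3$. As in \cite{Hit} we assume that $H^1(M,\C)=0$, and that a circle acts with generator $X$ satisfying $\cL_X\omega_1=0$ and $\cL_X\omega_\pm=\pm i\omega_\pm$. Writing $\iota$ for the interior product, choose a real function $\mu$ with $\iota_X\omega_1=d\mu$ and set
$$d^c\mu=-d\mu\circ I=\iota_{IX}\omega_1,\qquad F=\omega_1+dd^c\mu,\qquad \beta_\pm=\iota_X\omega_\pm .$$
Cartan's formula, and the fact that $\omega_+$ has type $(2,0)$ for $I$, give
\begin{equation}
d\beta_\pm=\pm i\omega_\pm,\qquad \iota_{IX}\omega_\pm=\pm i\beta_\pm .
\label{beta}
\end{equation}

We use only the standard description of the twistor space \cite[Section 3(F)]{HKLR}. It is the product $Z=M\times\CP^1$, with a complex structure such that:
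\begin{itemize}
\item the projection $\zeta:Z\to\CP^1$ is holomorphic, and its fibres $Z_c$ are $M$ with the complex structures of the hyperk\"ahler family, $Z_0=(M,I)$ and $Z_\infty=(M,-I)$;
\item the twistor lines $\{m\}\times\CP^1$ are holomorphic, with normal bundle $\cO(1)^{2k}$;
\item the form
$$\omega=\tfrac12\omega_++i\zeta\omega_1+\tfrac12\zeta^2\omega_-$$
on $M\times\C$ has type $(2,0)$, and $\omega\otimes d/d\zeta$ defines a holomorphic section of $\Lambda^2T_F^*(2)$ on $Z$, symplectic on each fibre;
\item the involution $\sigma(m,\zeta)=(m,-1/\bar\zeta)$ is antiholomorphic.
\end{itemize}
Here $T_F$ is the tangent bundle along the fibres and $\cO(2)$ is the pull-back of $T\CP^1$, which we trivialize by $d/d\zeta$ where $\zeta\ne\infty$. Functions, forms and vector fields on $M$ will be regarded as objects on the product. In particular $IX$ does not depend on $\zeta$.

Let $D=Z_0+Z_\infty$. On $Z\setminus D$ put $\Omega=\omega/\zeta$ and
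\begin{equation}
A=\mu\,\frac{d\zeta}{\zeta}-\iota_{IX}\Omega,\qquad\quad
\cF=\Omega+i\,\frac{d\zeta}{\zeta}\wedge\iota_X\Omega .
\label{forms}
\end{equation}
Since $\Omega$ has type $(2,0)$, the form $A$ has type $(1,0)$ and $\cF$ has type $(2,0)$.

\begin{prp}\label{key}
On $Z\setminus D$ we have $iF+dA=\cF$. Consequently $F$ has type $(1,1)$ on $Z$, and hence on every fibre.
\end{prp}
\begin{prf}
By (\ref{beta}),
$$A=\mu\,\frac{d\zeta}{\zeta}-i\,d^c\mu-\frac{i}{2\zeta}\beta_++\frac{i\zeta}{2}\beta_-,$$
and so
$$dA=\Big(\frac{1}{2\zeta}\omega_+-i\,dd^c\mu+\frac{\zeta}{2}\omega_-\Big)
+i\,\frac{d\zeta}{\zeta}\wedge\Big(\frac{1}{2\zeta}\beta_++i\,d\mu+\frac{\zeta}{2}\beta_-\Big).$$
The first bracket is $\Omega-iF$ and the second is $\iota_X\Omega$, which proves the identity. Neither $dA$ nor $\cF$ has a $(0,2)$-part, so $F$ has none. Being real, it has type $(1,1)$ off $D$, and by continuity everywhere.
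\end{prf}

\subsection{The twistor data}\label{data}
We now recall from \cite{Hit} the terms in which the theorem is stated.

A holomorphic Lie algebroid $0\to\cO\to E\to T\to0$ is given, up to isomorphism, by the class in $H^1(d\cO)$ of a cocycle $\theta_{UV}$ of closed holomorphic $1$-forms. Its image in $H^1(T^*)$ is the class of the underlying extension. A line bundle with holomorphic frames $e_V=g_{UV}e_U$, or its principal $\C^*$-bundle, {\it defines} the algebroid with cocycle $g_{UV}^{-1}dg_{UV}$. Call a connection {\it compatible} if its $(0,1)$-part is $\bar\partial$. The following criterion is standard.

\begin{lemma}\label{crit}
Suppose $\theta_{UV}=a_V-a_U$, where the $a_U$ are smooth $(1,0)$-forms, and let $\kappa$ be the global form $da_U$. A holomorphic line bundle defines this algebroid if and only if it has a compatible connection with curvature $\kappa$.
\end{lemma}
\begin{prf}
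On a fine enough covering, a compatible connection is a collection of $(1,0)$-forms $a_U+b_U$ with $g_{UV}^{-1}dg_{UV}=\theta_{UV}+b_V-b_U$. Its curvature is $\kappa$ exactly when the $b_U$ are closed, that is, are sections of $d\cO$.
\end{prf}

Near a fibre $Z_c$ with $c\neq\infty$, Darboux's theorem provides local holomorphic vector fields $S_U$ such that $d\zeta(S_U)=1$ and $\cL_{S_U}\omega$ vanishes on the fibres. The {\it canonical algebroid} of $Z_c$ has cocycle $\iota_{S_U-S_V}\omega$. (Taking $S_V-S_U$, as in \cite{Hit}, replaces a defining line bundle by its dual.) This cocycle is $a_V-a_U$ for $a_U=-\iota_{S_U}\omega|_{Z_c}$. Since $d\omega=d\zeta\wedge(i\omega_1+\zeta\omega_-)$, Cartan's formula gives
\begin{equation}
\kappa_c=da_U=(\iota_{S_U}d\omega)|_{Z_c}=i\omega_1+c\,\omega_- .
\label{kappa}
\end{equation}
On $Z_\infty$ we use $\tilde\zeta=1/\zeta$ and $\tilde\zeta^2\omega$ in place of $\zeta$ and $\omega$, and get $\kappa_\infty=i\omega_1$.

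The circle acts holomorphically on $Z$ by $(m,\zeta)\mapsto(e^{i\theta}m,e^{i\theta}\zeta)$, multiplying $\omega$ by $e^{i\theta}$. Let $Y$ be the holomorphic vector field it generates, so that $d\zeta(Y)=i\zeta$ and $\iota_Y\omega=\iota_X\omega$. The projection of $Y$ is the section $s=i\zeta\,d/d\zeta$ of $\cO(2)$, which is real and has divisor $D$. The sequence
$$0\to T_Z^*\stackrel{s}{\to}T_Z^*(2)\to T_Z^*(2)|_D\to0$$
has a coboundary map $\delta:H^0(D,T^*_Z(2))\to H^1(Z,T_Z^*)$. Explicitly, $\delta(\varphi)$ is the class of $(\varphi_V-\varphi_U)/s$ for any local holomorphic extensions $\varphi_U$ of $\varphi$.

Hitchin's algebroid on $Z$ has extension class $\delta(\varphi)$, where $\varphi\in H^0(D,T^*_Z(2))$ satisfies on $Z_0$
\begin{equation}
\varphi|_{T_F}=\iota_Y\omega,\qquad d(\varphi(S_U))=\cL_Xa_U,
\label{adm}
\end{equation}
and is carried over to $Z_\infty$ by the real structure. The sign appropriate to a unitary connection is $\overline{\sigma^*\varphi}=-\varphi$. We call such sections {\it admissible}. In the notation of \cite{Hit}, $\varphi(S_U)=-f_U$, and $\cL_Xa_U=-\iota_{W_U}\omega$ with $W_U=[Y,S_U]+iS_U$. Thus the second condition in (\ref{adm}) is the equation $df_U=\iota_{W_U}\omega$ used there.

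\subsection{The theorem}
\begin{thm}[Hitchin]\label{main}
Assume that a holomorphic line bundle $L_0$ defines the canonical algebroid of $Z_0$. Then there are an admissible section $\varphi$ and a holomorphic line bundle $L_Z$ on $Z$ with the following properties.
\begin{enumerate}
\item $L_Z$ is trivial on every twistor line. It is the pull-back of a hyperholomorphic line bundle $L$ on $M$, whose connection is unitary with curvature $i(\omega_1+dd^c\mu)$.
\item $L_Z$ has a meromorphic connection with a simple pole on $D$ and residue $\varphi$. Off $D$, the curvature restricts to $i\omega/s$ on each fibre and its annihilator is spanned by $Y$.
\item There is a unique Lie algebroid $E$ with extension class $\delta(\varphi)$. It is defined by $L_Z$, and restricts to the canonical algebroid on every fibre.
\item Up to isomorphism, $L_Z$ is the only line bundle which defines $E$ and restricts to $L_0$.
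\end{enumerate}
\end{thm}

\begin{prf}
1. By Lemma \ref{crit} and (\ref{kappa}), $L_0$ has a compatible connection $\nabla_0$ with curvature $i\omega_1$. In unit frames for any hermitian metric, the real parts of its connection forms patch to a global $1$-form. This is closed because the curvature is imaginary, so it equals $du$ for a real function $u$. Rescaling the frames by $e^{-u}$ gives a metric preserved by $\nabla_0$.

Let $L$ be the same smooth bundle with the unitary connection
$$\nabla=\nabla_0+i\,d^c\mu .$$
Its curvature is $iF$. By Proposition \ref{key} it is hyperholomorphic, and its pull-back to $Z$ is a holomorphic line bundle $L_Z$ with $\bar\partial=\nabla^{0,1}$. On a twistor line the pulled-back connection is trivial, and hence so is $L_Z$.

\medskip
2. Let $\gamma_U$ be the connection forms of $\nabla$ in holomorphic frames of $L_Z$. They are smooth and of type $(1,0)$. The connection $\nabla+A$ on $Z\setminus D$ has connection forms $A_U=\gamma_U+A$, and by Proposition \ref{key}, $dA_U=\cF$ has type $(2,0)$. So $A_U$ is holomorphic off $D$. From (\ref{forms}), $\zeta A$ is smooth across $Z_0$ and $\tilde\zeta A$ is smooth across $Z_\infty$. Thus $sA_U$ is a smooth section of $T_Z^*(2)$ on all of $U$, and is holomorphic by continuity. This shows that $\nabla+A$ is meromorphic with a simple pole on $D$, and that its residue
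$$\varphi=(sA_U)|_D=(sA)|_D$$
is holomorphic.

On a fibre, $\cF$ restricts to the nondegenerate form $\Omega=i\omega/s$, so its annihilator has dimension one. It is spanned by $Y$, since $\iota_Y\cF=\iota_X\Omega+i^2\iota_X\Omega=0$.

On $Z_0$ we have $\varphi=\iota_X\omega+i\mu\,d\zeta$, which gives the first condition in (\ref{adm}). Also $\varphi(S_U)=\iota_Xa_U+i\mu$, and $i\,d\mu=\iota_Xda_U$ by (\ref{kappa}), so the second condition is Cartan's formula. Finally $\sigma^*$ followed by conjugation changes the sign of $\Omega$ and of $d\zeta/\zeta$, hence of $A$ and $\varphi$. So $\varphi$ is admissible.

\medskip
3. The sections $sA_U$ extend $\varphi$, so $\delta(\varphi)$ is represented by $A_V-A_U=g_{UV}^{-1}dg_{UV}$. It is therefore the extension class of the algebroid $E$ defined by $L_Z$.

For uniqueness we argue as in \cite{Hit}. If two closed cocycles differ by $b_V-b_U$ with $b_U$ holomorphic, then $db_U$ is a global holomorphic $2$-form. Along each twistor line $T_Z^*\cong\cO(-2)\oplus\cO(-1)^{2k}$, so this form vanishes. The $b_U$ are then closed and the two algebroids agree.

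By Lemma \ref{crit} it remains to find a compatible connection on $L_Z|_{Z_c}$ with curvature $\kappa_c$. For $c\ne0,\infty$ take $\nabla+A+i\,\iota_X\Omega$, whose curvature on $Z_c$ is $\Omega+i\cL_X\Omega=i\omega_1+c\,\omega_-$. For $c=0$ take $\nabla_0-d\mu$, and for $c=\infty$ take $\nabla_0+d\mu$. These have curvature $i\omega_1$, and they are compatible because $i\,d^c\mu\pm d\mu$ has type $(1,0)$ for $\pm I$.

\medskip
4. Multiplication by $e^\mu$ takes $\nabla_0$ to $\nabla_0-d\mu$, so $L_Z|_{Z_0}\cong L_0$. If $L'$ also defines $E$, then $L'\otimes L_Z^*$ has a flat compatible connection, by Lemma \ref{crit} with $a_U=0$. If moreover $L'|_{Z_0}\cong L_0$, this connection is given on $Z_0$ by a global closed $1$-form, which is exact. Since $\pi_1(Z_0)=\pi_1(Z)$, the holonomy is trivial and $L'\cong L_Z$.
\end{prf}

\begin{rmk}
Tensoring with a flat line bundle does not change the algebroid, and $L_0$ appears in part 4 only to remove this ambiguity. When $M$ is simply connected, the proof shows that $E$ alone determines $L_Z$.
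\end{rmk}

\begin{rmk}
Our formula for $A$ uses the product $M\times\CP^1$, but the algebroid is exactly the one constructed holomorphically in \cite{Hit}. There $\varphi$ is any admissible section for which $\delta(\varphi)$ has degree zero on a twistor line. Put $\epsilon=d\zeta\otimes d/d\zeta$. By (\ref{adm}), an admissible section differs from ours by $b\epsilon$ on $Z_0$ and $-\bar b\epsilon$ on $Z_\infty$, for a constant $b$. By the residue theorem the degree remains zero only if $b=-\bar b$. This amounts to adding a real constant to $\mu$, which leaves $L_Z$ unchanged.
\end{rmk}

\section{An example}
Take $M=\C^2$ with $\omega_1=\frac i2(dz\wedge d\bar z+dw\wedge d\bar w)$ and $\omega_+=dz\wedge dw$, and let the circle rotate $w$. Then $\mu=-|w|^2/2$ and $\beta_+=-iw\,dz$. On $U=\{\zeta\ne\infty\}$ we have holomorphic coordinates $\zeta$, $v=z+\zeta\bar w$, $\xi=w-\zeta\bar z$, and on $V=\{\zeta\neq0\}$ we have $\tilde\zeta$, $\tilde v=v/\zeta$, $\tilde\xi=\xi/\zeta$. From (\ref{forms}),
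\begin{align*}
(\zeta A)|_{Z_0}&=-\tfrac12w\,(dz+\bar w\,d\zeta)=-\tfrac12\xi\,dv,\\
(\tilde\zeta A)|_{Z_\infty}&=\tfrac12\bar w\,(w\,d\tilde\zeta-d\bar z)=\tfrac12\tilde v\,d\tilde\xi .
\end{align*}
The right-hand sides extend holomorphically to $U$ and $V$, so $\delta(\varphi)$ is represented by
$$\frac{\tilde v\,d\tilde\xi}{2\tilde\zeta}+\frac{\xi\,dv}{2\zeta}=d\Big(\frac{v\xi}{2\zeta}\Big).$$
By Theorem \ref{main}, $L_Z$ has transition function $\exp(v\xi/2\zeta)$. Allowing for the passage to the dual noted in Section \ref{data}, this agrees with \cite[Section 3.1]{Hit}.

\section{The contact structure}
In \cite[Section 4.2]{Hit} the twistor space of the corresponding quaternionic K\"ahler manifold is obtained as a quotient of the principal $\C^*$-bundle $P$ of $L_Z$. Its contact structure can also be read off from (\ref{forms}). Let $\cA$ be the connection form of $\nabla+A$ on $P$, so that $\cA=dt/t+A_U$ in terms of a local fibre coordinate $t$. Then $s\cA$ is a holomorphic section of $T_P^*(2)$.

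\begin{prp}
The $\cA$-horizontal lift $\tilde Y$ of $Y$ extends to a holomorphic vector field on $P$. Where $\tilde Y\neq0$, the kernel of $s\cA$ descends to a contact structure on any local quotient of $P$ by the flow of $\tilde Y$.
\end{prp}
\begin{prf}
The function $A(Y)=i(\mu+g(X,X))$ is smooth on $Z$. So $A_U(Y)$ is holomorphic across $D$, and $\tilde Y=Y-A_U(Y)\,t\,\partial/\partial t$ extends.

Over $\zeta\ne\infty$ put $\alpha=\zeta\cA$. From $\iota_{\tilde Y}\cA=0$ and $\iota_Y\cF=0$ we get $\iota_{\tilde Y}\alpha=0$ and $\cL_{\tilde Y}\alpha=i\alpha$, so the kernel descends. By (\ref{forms}), $\zeta^{k+1}\cF^k=-i\,\iota_Y(d\zeta\wedge\omega^k)$, and therefore
$$\alpha\wedge(d\alpha)^k=\zeta^{k+1}\cA\wedge\cF^k
=i\,\iota_{\tilde Y}(\cA\wedge d\zeta\wedge\omega^k)
=i\,\iota_{\tilde Y}\Big(\frac{dt}{t}\wedge d\zeta\wedge\omega^k\Big).$$
The two ends agree over $\zeta=0$ by continuity. The last bracket is a holomorphic volume form, so $\alpha\wedge(d\alpha)^k$ is nowhere zero on a transversal to $\tilde Y$. Near $\zeta=\infty$ the same calculation applies, up to sign, with $\tilde\zeta$ and $\tilde\zeta^2\omega$.
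\end{prf}

\end{document}
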